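\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\height}{\mathrm{Ht}}
\newcommand{\hh}{\widehat{h}_\Theta}
\DeclareMathOperator{\divi}{div}

\title{Involutions, intersections, and heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Laga and Thorne proved that for $100\%$ of polynomials $f = x^{2g+1} + c_2 x^{2g-1} + \dots + c_{2g+1} \in \Z[x]$, every nonzero rational point on the Jacobian of $y^2 = f(x)$ has canonical height at least $(\frac{3g-1}{2} - \epsilon) \log \height(f)$. We give a short proof of this theorem. We bound the height of a reduced divisor from below by intersecting it with its image under the hyperelliptic involution. This settles divisors of degree at least $5$, and a direct count deals with the rest. The proof uses no Kummer embedding, no theta functions, and no equidistribution of integral orbits.
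\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Context.} Fix $g \geq 1$ and put $n = 2g+1$. For $X \geq 1$, let $\cF(X)$ be the set of polynomials
\[ f(x) = x^n + c_2 x^{n-2} + \dots + c_n \in \Z[x] \]
with discriminant $\Delta = \Delta(f) \neq 0$ and height $\height(f) = \max_i |c_i|^{1/i} \leq X$. We have $\#\cF(X) \asymp X^{2 + 3 + \dots + n}$. A property holds for $100\%$ of $f$ if the proportion of $f \in \cF(X)$ that have it tends to $1$ as $X \to \infty$.

Adding one point $P_\infty$ to $C^0 : y^2 = f(x)$ gives a smooth projective curve $C$ of genus $g$, with hyperelliptic involution $\iota$. Its Jacobian $J$ carries the symmetric theta divisor $\Theta$, made up of the classes $[E - (g-1)P_\infty]$ with $E$ effective. We write $\hh$ for the canonical height attached to $\Theta$; it is half of the one attached to $2\Theta$. Our subject is the following theorem of Laga and Thorne \cite[Theorem 1.4]{LT25}.

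\begin{theorem}\label{thm_main}
Let $g \geq 1$ and $\epsilon > 0$. For $100\%$ of $f$, every nonzero $P \in J(\Q)$ satisfies
\[ \hh(P) \geq \left( \frac{3g-1}{2} - \epsilon \right) \log \height(f). \]
\end{theorem}

Since $|\Delta| \ll \height(f)^{n(n-1)}$, this gives $\hh(P) \geq (\frac{3g-1}{4g(2g+1)} - \epsilon) \log |\Delta|$ for $100\%$ of $f$, a statistical version of the Lang--Silverman conjecture \cite{Sil84}. For $g = 1$, Le Boudec \cite{LeB19} had already obtained Theorem \ref{thm_main} with the larger constant $7/4$.

The proof in \cite{LT25} has two halves. The first compares $\hh$ with a `reduction height'. It describes the Kummer embedding by pure spinors, constructs duplication formulae from the action of the theta group, and treats the infinite place with theta functions and Thomae's formula. The second half, imported from \cite{LT24}, shows that the reduction height is rarely small. It rests on an equidistribution theorem for the integral orbits counted by Bhargava and Gross \cite{BG13}.

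\paragraph{Results of this paper.} We replace both halves. By the Mumford representation \cite[Ch.\ IIIa, \S\S1--2]{Mum84}, each nonzero $P \in J(\Q)$ is the class of a unique $\Q$-rational divisor $E - mP_\infty$ such that
\begin{equation}\label{eq_mumford}
E = Q_1 + \dots + Q_m, \quad 1 \leq m \leq g, \quad Q_i = (x_i, y_i) \in C^0(\overline{\Q}), \quad Q_i \neq \iota Q_j \text{ for } i \neq j.
\end{equation}
Moreover, $y_i = R(x_i)$ for some $R \in \Q[x]$. We call $U = \prod_i (x - x_i)$ the Mumford polynomial of $P$.

We measure a monic polynomial $U \in \Q[x]$ on the scale of the roots of $f$. If $a_0$ is the least positive integer with $a_0 U \in \Z[x]$, and the $x_i$ are the complex roots of $U$, we set
\[ H_X(U) = a_0 \prod_i \max(1, |x_i|/X) \geq 1. \]
By Gauss's lemma, $H_X$ is multiplicative. For an algebraic number $\theta$, let $H_X(\theta)$ be the value of $H_X$ on its minimal polynomial. Finally, let $\Delta_0$ be the product of the odd primes that divide $\Delta$ exactly once. Our first result holds for individual curves.

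\begin{theorem}\label{thm_height}
Let $f \in \cF(X)$ be irreducible, and let $P \in J(\Q)$ be nonzero, with Mumford polynomial $U$ of degree $m$. Then
\[ \hh(P) \geq \frac{g+1-m}{2} \log H_X(U) + \frac{m(n-m)}{4} \log X - \frac{m}{2} \log \frac{X^{n(n-1)}}{\Delta_0} - O_g(1). \]
\end{theorem}

The third term is negligible for $100\%$ of $f$. When $m \geq 5$, the second term alone is large enough for Theorem \ref{thm_main}. When $m \leq 4$, the next result makes up the difference.

\begin{theorem}\label{thm_count}
Let $\delta > 0$. For $100\%$ of $f \in \cF(X)$, every algebraic number $\theta$ of degree at most $\min(g,4)$ such that $f(\theta)$ is a square in $\Q(\theta)$ satisfies $H_X(\theta) > X^{2-\delta}$.
\end{theorem}

The comparison in \cite[\S5]{LT25} has essentially the shape of Theorem \ref{thm_height}, but with $\frac12$ in place of $\frac{g+1-m}{2}$. The larger coefficient is the reason that an exponent independent of $g$ is enough in Theorem \ref{thm_count}. If one is willing to use \cite{LT24}, it also raises the constant $\frac{3g-1}{2}$ to $\frac{g(g+3)}{4}$ (Corollary \ref{cor_quadratic}).

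\paragraph{Methods.} The involution $\iota$ acts on $J$ as $-1$. The Faltings--Hriljac formula therefore turns a lower bound for the intersection of $E$ with $\iota E$ into a lower bound for $\hh(P)$. There is an obvious such bound: $E$ meets $\iota E$ wherever it meets the fixed locus of $\iota$. At odd primes $p$ with $p^2 \nmid \Delta$, this is the whole argument. At the other places, finite or infinite, a maximum principle gives the same inequality with a loss controlled by $\Delta$.

To prove Theorem \ref{thm_count}, we fix $\theta$ and count the possible square roots of $f(\theta)$ as lattice points in $\Q(\theta)$. The count is efficient unless this field has small discriminant, and a classical bound of Schmidt \cite{Sch95} shows that few $\theta$ are of that kind.

The one deep statistical input that we keep from \cite{LT25} is the estimate of Bhargava, Shankar and Wang \cite{BSW22} for large square factors of $\Delta$. It is a statement about discriminants alone, and we use it only to bound $\Delta_0$.

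Several of the ideas have appeared before. The overall plan (restrict to nearly squarefree discriminants, compare heights, then count directly) is Le Boudec's in genus $1$ \cite{LeB19}. Pairing a reduced divisor with its image under $\iota$ is a device of Holmes \cite{Hol12, Hol14}, who compared canonical and naive heights in this way on a fixed curve. For related uses of N\'eron's symbol, see M\"uller \cite{Mul14} and Kang \cite{Kan26}. The positivity in Lemma \ref{lem_finite}(1) comes from Mumford's intersection theory on normal surfaces \cite{Mum61}, and we apply it in the spirit of his gap principle \cite{Mum65}. The regularity of the Weierstrass model when $p^2 \nmid \Delta$, and a version of Proposition \ref{prop_disc}, are also used in \cite[\S5]{LT25}.

\paragraph{Structure of this paper.} Theorem \ref{thm_height} is proved in \S\ref{sec_height} and Theorem \ref{thm_count} in \S\ref{sec_count}; these two sections are independent. In \S\ref{sec_application} we deduce Theorem \ref{thm_main}. Implied constants depend only on $g$, and on $\epsilon$ where it appears.

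\section{Heights via the hyperelliptic involution}\label{sec_height}

In this section we write $-2\hh(P)$ as a sum of local terms $G_v(E, \iota E)$, and bound each term from above.

\subsection{N\'eron's symbol}

Let $v$ be a place of $\Q$, and extend $|\cdot| = |\cdot|_v$ to $\overline{\Q}_v$. In local statements, $f$ may be any monic separable polynomial of degree $n$ in $\Q_v[x]$. N\'eron's symbol attaches a real number $\langle D, D' \rangle_v$ to degree $0$ divisors on $C_{\overline{\Q}_v}$ with disjoint supports. We need the following standard facts; see \cite{Gro86}, \cite[Ch.\ III, \S5]{Lan88}, or the summary in \cite[\S\S2--3]{Mul14}.
\begin{itemize}
\item[(N1)] The symbol is symmetric, bilinear and invariant under isomorphisms of curves, and $\langle \divi \phi, D \rangle_v = -\log |\phi(D)|$. The function $Q \mapsto \langle D, Q - Q_0 \rangle_v$ is continuous away from $D$.
\item[(N2)] If $v = \infty$, this function is harmonic away from $D$. Near a point of multiplicity $e$ in $D$, with local parameter $z$, it differs from $-e \log|z|$ by a harmonic function.
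\item[(N3)] Let $v = p$, and let $D, D'$ be defined over a finite extension $k/\Q_p$ with uniformiser $\pi$. On a proper regular model of $C$ over $\cO_k$ there is a vertical $\Q$-divisor $\Phi$ such that $\overline{D} + \Phi$ is orthogonal to all vertical divisors. For any such $\Phi$, we have $\langle D, D' \rangle_v = (\overline{D} + \Phi) \cdot \overline{D'}$. Here bars denote closures, and intersection numbers are $\cO_k$-lengths multiplied by $-\log|\pi|$.
\item[(N4)] (Faltings \cite{Fal84}, Hriljac \cite{Hri85}.) If $C, D, D'$ are defined over $\Q$, and $P, P'$ are the classes of $D, D'$, then $\sum_v \langle D, D' \rangle_v = \hh(P) + \hh(P') - \hh(P+P')$.
\end{itemize}
For distinct points $Q, Q' \in C^0(\overline{\Q}_v)$, choose $T \in C^0(\overline{\Q}_v)$ with $x(T) \neq x(Q)$, and put
\begin{equation}\label{eq_def_G}
G(Q,Q') = G_v(Q, Q') = \tfrac12 \log |x(Q) - x(T)| - \tfrac12 \langle Q - P_\infty, \, 2Q' - T - \iota T \rangle_v.
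\end{equation}
This does not depend on $T$, by (N1) applied to $\phi = (x - x(T))/(x - x(T'))$. We extend $G$ bilinearly to divisors on $C^0$ with disjoint supports.

\begin{lemma}\label{lem_formal}
\begin{enumerate}
\item If $x(Q) \neq x(Q')$, then $G(Q, Q') + G(Q, \iota Q') = \log |x(Q) - x(Q')|$.
\item Suppose that $\divi \phi = E - mP_\infty$, where $E$ is an effective divisor on $C^0$, and that $\pm \phi \cdot \iota^*\phi$ is a monic polynomial in $x$. Then $G(E, Q') = \log|\phi(Q')|$.
\item Let $f \in \cF(X)$, and let $P$ and $E$ be as in \eqref{eq_mumford}, with all $y_i \neq 0$. Then $\sum_v G_v(E, \iota E) = -2\hh(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $T = Q'$ in both terms.

(2) By (N1), the difference of the two sides is independent of $Q'$. By (1), its values at $Q'$ and $\iota Q'$ add up to $0$.

(3) The divisors $E$ and $\iota E$ are disjoint. Choose $T$ with $x(T) \in \Q$ and $U(x(T)) \neq 0$. Then
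\[ G_v(E, \iota E) = \tfrac{m}{2} \log|U(x(T))|_v - \tfrac12 \langle E - mP_\infty, \, 2\iota E - m(T + \iota T) \rangle_v. \]
The two divisors on the right have classes $P$ and $-2P$. Now use the product formula and (N4).
\end{proof}

\subsection{Local estimates}\label{subsec_local}

Throughout \S\ref{subsec_local}, we assume that the roots of $f$ lie in the closed unit disc if $v$ is finite, and in the open unit disc if $v = \infty$. We put $\ell(Q) = \log \max(1, |x(Q)|)$, and extend $\ell$ linearly to divisors on $C^0$.

\begin{lemma}\label{lem_finite}
Suppose that $v = p$ is finite.
\begin{enumerate}
\item For distinct points $Q, Q'$ of $C^0$, we have $G(Q,Q') \leq \frac12 \ell(Q) + \frac12 \ell(Q')$.
\item Suppose that $p$ is odd and $p^2 \nmid \Delta$. Let $E = \sum_{i=1}^m (x_i,y_i)$ be a divisor on $C^0$, defined over $\Q_p$ and disjoint from $\iota E$. Then
\[ G(E, \iota E) \leq \sum_i \log|y_i| - (g+1-m)\ell(E). \]
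\end{enumerate}
\end{lemma}
\begin{proof}
Let $E, E'$ be disjoint effective divisors on $C^0$, of degrees $m, m'$, defined over a finite extension $k/\Q_p$. Let $\cC/\cO_k$ be the Weierstrass model, with charts $y^2 = f(x)$ and $w^2 = t^{n+1} f(1/t)$, where $t = 1/x$ and $w = y/x^{g+1}$. Since $n$ is odd, the special fibre is geometrically integral, so it has finitely many non-smooth points. The model is smooth along $\overline{P}_\infty$, which has local equation $w = 0$. (All of this holds also for $p = 2$.) As $|w| = |x|^{-1/2}$ when $|x| > 1$, we have $\overline{P}_\infty \cdot \overline{E'} = \frac12 \ell(E')$.

After an unramified extension of $k$, we can choose $T$ with $x(T) \in \cO_k$ such that the closure of $T + \iota T$ avoids $\overline{E}$ and the non-smooth points. Then $\log|x(Q) - x(T)| = \ell(Q)$ for each point $Q$ of $E$. Let $\cX \to \cC$ be a desingularisation which is an isomorphism over the regular locus \cite[Corollary 8.3.51]{Liu02}, and take $\Phi$ as in (N3) for $D = E - mP_\infty$. By adding a multiple of the special fibre, we arrange that $\Phi$ is supported on the exceptional curves. The closure of $T + \iota T$ then misses $\overline{D} + \Phi$, and \eqref{eq_def_G} becomes
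\begin{equation}\label{eq_model}
G(E,E') = \tfrac{m'}{2} \ell(E) + \tfrac{m}{2} \ell(E') - (\overline{E} + \Phi) \cdot \overline{E'}.
\end{equation}

(1) It is enough to show that $\Phi \geq 0$. Each exceptional curve $\Gamma$ misses $\overline{P}_\infty$, so $\Phi \cdot \Gamma = -\overline{E} \cdot \Gamma \leq 0$. Write $\Phi = \Phi_+ - \Phi_-$, where $\Phi_\pm$ are effective and have no common component. Then $\Phi_-^2 = \Phi_+ \cdot \Phi_- - \Phi \cdot \Phi_- \geq 0$. The intersection form on the exceptional curves is negative definite, so $\Phi_- = 0$.

(2) Here $k/\Q_p$ is unramified. Let $\cW \subset \cC$ be the Cartier divisor given in the two charts by $y = 0$ and $w = 0$. It is the disjoint union of $\overline{P}_\infty$ and $\operatorname{Spec} \cO_k[x]/(f)$. An order whose discriminant has valuation at most $1$ is maximal, so $\cW$ is regular. Thus $\cC$ is regular along $\cW$, and it is smooth elsewhere. Hence $\cX = \cC$ and $\Phi = 0$.

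Let $\phi$ be a local equation for $\overline{E}$ at a closed point of $\cW$. Since $\iota$ is the identity on $\cW$, the function $\phi - \iota^*\phi$ lies in the ideal $I_\cW$ of $\cW$. Therefore $(\phi, \iota^*\phi) \subset (\phi) + I_\cW$. Comparing lengths gives
\[ \overline{E} \cdot \overline{\iota E} \geq \overline{E} \cdot \cW = (g+1) \ell(E) - \sum_i \log|y_i|, \]
and we substitute this in \eqref{eq_model} with $E' = \iota E$.
\end{proof}

The first part has the following archimedean analogue.

\begin{lemma}\label{lem_infinite}
If $v = \infty$, then $G(Q,Q') \leq \frac12 \ell(Q) + \frac12 \ell(Q') + \log 9$ for distinct points $Q, Q'$ of $C^0$.
\end{lemma}
\begin{proof}
Fix $Q$, and put $u = G(Q, \cdot) - \frac12 \ell(Q) - \frac12 \ell(\cdot)$. By (N2), $G(Q,\cdot)$ is subharmonic on $C^0(\bC)$, and $u$ extends to a continuous function $C(\bC) \to [-\infty, \infty)$. Let $M$ be the maximum of $u$.

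The region $|x| \geq 1$ of $C(\bC)$, including $P_\infty$, is a closed unit disc with co-ordinate $s = x^{-1/2}$. On this disc $u$ is subharmonic and $\iota(s) = -s$. By Lemma \ref{lem_formal}(1) and Jensen's formula, $u$ has mean $0$ on the circle $|s| = 1$. The function $M - u$ is non-negative and superharmonic, and the Poisson kernel is at least $\frac12$ when $|s| \leq \frac13$. So $M - u \geq M/2$ for such $s$. In other words, $u \leq M/2$ on the region $|x| \geq 9$.

The maximum principle for $G(Q, \cdot)$ now gives $u \leq M/2 + \frac12 \log 9$ on the region $|x| \leq 9$. Hence $M \leq M/2 + \frac12 \log 9$.
\end{proof}

For $Q' = \iota Q$ we need a sharper bound, which we deduce at all places at once. In the rest of \S\ref{subsec_local}, $O_v(1)$ denotes a quantity that is $0$ if $v$ is finite and $O(1)$ if $v = \infty$. Likewise, $\ll$ means $\leq$ if $v$ is finite. We will use the fact that if $F$ is a monic polynomial of degree $n$, then the product of $\max(1,|\alpha|)$ over its roots $\alpha$ is $\ll$ the largest absolute value of a coefficient (Gauss's lemma, or Landau's inequality).

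\begin{lemma}\label{lem_diagonal}
If $Q = (a,b)$ is a point of $C^0$ with $b \neq 0$, then $G(Q, \iota Q) \leq \log|b| - g\ell(Q) - \log|\Delta| + O_v(1)$.
\end{lemma}
\begin{proof}
Let $R$ be a polynomial of degree at most $g$ with $R(a) = b$. Then $F = f - R^2$ is monic of degree $n$, and $\divi(y - R) = Q + E' - nP_\infty$ with $E'$ effective of degree $2g$. The roots of $F$ are the $x$-co-ordinates of the points of $Q + E'$. Suppose that $F'(a) \neq 0$, so that $Q$ does not occur in $E'$. For $Q' \neq Q$ near $Q$, Lemma \ref{lem_formal}(1) and (2) give
\[ G(Q, \iota Q') = \log \left| \frac{x - a}{y - R}(Q') \right| + G(E', Q'). \]
As $Q' \to Q$, the quotient $(x-a)/(y-R) = (x-a)(y+R)/F$ tends to $2b/F'(a)$. Bounding $G(E',Q)$ by Lemma \ref{lem_finite}(1) or Lemma \ref{lem_infinite}, we obtain
\begin{equation}\label{eq_diagonal}
G(Q, \iota Q) \leq \log|b| - \log|F'(a)| + \tfrac12 \ell(E') + g\ell(Q) + O_v(1).
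\end{equation}
Let $c = 1$ if $v$ is finite, and let $c$ be a large constant depending only on $g$ if $v = \infty$.

Suppose first that $|a| > c$, and take $R = b(x/a)^g$. Then $aF'(a)$ is the value at $a$ of $xf' - 2gf$, which is monic of degree $n$ with coefficients $\ll 1$. So $|F'(a)| \gg |a|^{2g}$. Since $|b^2/a^{2g}| \ll |a|$, the coefficients of $F$ are $\ll |a|$. Thus $\ell(Q + E') \leq \log|a| + O_v(1)$, that is, $\ell(E') = O_v(1)$. The lemma follows from \eqref{eq_diagonal} and the bound $|\Delta| \ll 1$.

Now suppose that $|a| \leq c$, so that $|b| \ll 1$ and $\ell(Q) = O_v(1)$. We can write $\Delta = q_1 f + q_2 f'$, where $q_1, q_2$ are universal integer polynomials in $x$ and the coefficients of $f$. Evaluating at $a$ shows that $|b| \gg |\Delta|$ or $|f'(a)| \gg |\Delta|$. In the first case, the bound $G(Q, \iota Q) \leq O_v(1)$ from Lemma \ref{lem_finite}(1) or Lemma \ref{lem_infinite} is enough. In the second case, take $R = b$. Then $F'(a) = f'(a)$, and $\ell(E') = O_v(1)$ because $F$ has coefficients $\ll 1$. The lemma again follows from \eqref{eq_diagonal}.
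\end{proof}

\begin{corollary}\label{cor_local}
Let $v$ be any place, and let $E = \sum_{i=1}^m (x_i, y_i)$ be a divisor on $C^0$ disjoint from $\iota E$. Then
\[ G(E, \iota E) \leq \sum_i \log|y_i| - (g+1-m)\ell(E) - m \log|\Delta| + O_v(1). \]
\end{corollary}
\begin{proof}
Write $Q_i = (x_i,y_i)$, and apply Lemma \ref{lem_diagonal} to each $G(Q_i, \iota Q_i)$. By Lemma \ref{lem_finite}(1) or Lemma \ref{lem_infinite}, the terms $G(Q_i, \iota Q_j)$ with $i \neq j$ add up to at most $(m-1)\ell(E) + O_v(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_height}}

Let $E$ be as in \eqref{eq_mumford}. Since $f$ is irreducible of degree $n > m$, no $x_i$ is a root of $f$. So $\prod_i y_i \in \Q^\times$, and Lemma \ref{lem_formal}(3) applies.

At odd primes with $p^2 \nmid \Delta$ we use Lemma \ref{lem_finite}(2), and at the other primes we use Corollary \ref{cor_local}. By Gauss's lemma, the sum of $\ell(E)$ over all primes is $\log a_0$. With the product formula, we get
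\[ \sum_p G_p(E, \iota E) \leq - \sum_i \log|y_i|_\infty - (g+1-m) \log a_0 + m \log \frac{|\Delta|_\infty}{\Delta_0}. \]
At the infinite place we rescale. The roots of $f$ have absolute value at most $2X$. So with $\rho = 4X$, the polynomial $\rho^{-n} f(\rho x)$ satisfies the hypothesis of \S\ref{subsec_local}; its discriminant is $\Delta/\rho^{n(n-1)}$. By \eqref{eq_def_G}, the isomorphism $(x,y) \mapsto (x/\rho, y/\rho^{n/2})$ lowers each $G_\infty(Q,Q')$ by $\frac12 \log \rho$. Corollary \ref{cor_local} therefore gives
\begin{multline*}
G_\infty(E, \iota E) \leq \frac{m^2 - mn}{2} \log X + \sum_i \log|y_i|_\infty \\
- (g+1-m) \sum_i \log \max(1, |x_i|_\infty/X) + m \log \frac{X^{n(n-1)}}{|\Delta|_\infty} + O(1).
\end{multline*}
The two left-hand sides add up to $-2\hh(P)$, and the theorem follows. \qed

\section{Counting points of low degree}\label{sec_count}

In this section we prove Theorem \ref{thm_count}. We first bound the proportion of $f$ for which a given $\theta$ makes $f(\theta)$ a square, and then sum over $\theta$.

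\subsection{Boxes in number fields}

Let $K$ be a number field of degree $m \leq 4$, and let $D_K$ be the absolute value of its discriminant. A \emph{box} is a set
\[ B = \{ \gamma \in \mathfrak{b} : |\sigma \gamma| \leq r_\sigma \text{ for all } \sigma : K \to \bC \}, \]
given by a fractional ideal $\mathfrak{b}$ and radii $r_\sigma = r_{\bar\sigma} > 0$. Its \emph{size} is $S = \prod_\sigma r_\sigma / N\mathfrak{b}$.

\begin{lemma}\label{lem_box}
A box of size $S \geq 1$ has $\ll S(D_K^{-1/2} + S^{-1/m})$ elements. In particular, it has $\ll S$ elements.
\end{lemma}
\begin{proof}
Let $\lambda_1, \dots, \lambda_m$ be the successive minima of the lattice $\mathfrak{b} \subset K \otimes \R$ for the norm $\max_\sigma |\sigma\gamma|/r_\sigma$. A nonzero $\gamma \in \mathfrak{b}$ has $|N\gamma| \geq N\mathfrak{b}$, so each $\lambda_i \geq S^{-1/m}$. Minkowski's second theorem gives $\prod_i \lambda_i \gg D_K^{1/2}/S$. Now expand the product in the standard bound $\#B \ll \prod_i (1 + \lambda_i^{-1})$ (see \cite{Hen02}).
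\end{proof}

We also need Schmidt's theorem \cite{Sch95} that there are $\ll D^{(m+2)/4}$ fields $K$ of degree $m$ with $D_K \leq D$. Summing over dyadic ranges, it gives
\begin{equation}\label{eq_schmidt}
\sum_{[K:\Q] = m, \ D_K \leq D} D_K^{-1/2} \ll D^{m/4}.
\end{equation}

\subsection{The two counts}

Fix $1 \leq m \leq \min(g,4)$ and $1 \leq A \leq X^2$, and put
\[ Y = AX^m, \qquad Z = A^{m-1} X^{m(m-1)/2}. \]
We call $\theta \in \overline{\Q}$ \emph{admissible} if it has degree $m$, if $A \leq H_X(\theta) < 2A$, and if its denominator ideal in $\Q(\theta)$ is a square $\mathfrak{e}^2$. The last condition is automatic if $f(\theta)$ is a square in $\Q(\theta)$ for some $f \in \cF(X)$. Indeed, if $\operatorname{ord}_\mathfrak{p} \theta < 0$ then $\operatorname{ord}_\mathfrak{p} f(\theta) = n \operatorname{ord}_\mathfrak{p} \theta$, and $n$ is odd.

For a polynomial $V = \sum_i v_i x^i$ of degree at most $n$, let $M_X(V)$ be the Mahler measure of $V(Xx)$. Then $M_X$ is multiplicative, and $M_X(V) \asymp \max_i |v_i| X^i$. If $\theta$ is admissible with minimal polynomial $U$, then
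\begin{equation}\label{eq_mahler}
a_0 = (N\mathfrak{e})^2 < 2A, \qquad M_X(a_0 U) = X^m H_X(\theta) \asymp Y.
\end{equation}

\begin{lemma}\label{lem_fixed_theta}
Let $\theta$ be admissible, and let $K = \Q(\theta)$. The proportion of $f \in \cF(X)$ such that $f(\theta)$ is a square in $K$ is
\[ \ll X^\epsilon Z Y^{-n/2} \left( D_K^{-1/2} + Z^{-2/(m+2)} \right). \]
\end{lemma}
\begin{proof}
We first count the $\beta \in K$ such that $\beta^2 = f(\theta)$ for some $f \in \cF(X)$. Call a place $w$ of $K$ \emph{large} if it is finite and $|\theta|_w > 1$, or infinite and $|\theta|_w > X$. At each large place, fix $\tau \in \overline{K}_w$ with $\tau^2 = \theta^n$. The numbers $\beta + \tau$ and $\beta - \tau$ differ by $2\tau$, and their product is $c_2\theta^{n-2} + \dots + c_n$. Dividing this product by the larger factor shows that, for one choice of sign,
\[ |\beta \pm \tau|_w \leq |2|_w^{-1} |\theta|_w^{n/2-2} \quad (w \text{ finite}), \qquad |\beta \pm \tau|_w \leq nX^2 |\theta|_w^{n/2-2} \quad (w \text{ infinite}). \]
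At the other finite places $|\beta|_w \leq 1$, and at the other infinite places $|\beta|_w \leq nX^{n/2}$.

The large finite places divide $a_0 < 2X^2$, so there are $\ll X^\epsilon$ patterns of signs. The difference of two $\beta$ with the same pattern lies in the box given by
\[ \mathfrak{b} = \tfrac12 \mathfrak{e}^{4-n}, \qquad r_\sigma = 2nX^{n/2} \max(1, |\sigma\theta|/X)^{n/2-2}. \]
Its size is $S = (4n)^m X^{mn/2} H_X(\theta)^{n/2-2} \asymp Y^{n/2} A^{-2}$. We claim that $S^{1/m} \geq Z^{2/(m+2)}$. If $m = 1$, then $Z = 1$, and $S \geq 1$ because $n \geq 3$ and $H_X(\theta) < 2X^2$. If $2 \leq m \leq 4$, then $n \geq 2m+1 \geq 5$, so $S^{1/m} \geq X^m$, while $Z \leq X^{(m-1)(m+4)/2} \leq X^{m(m+2)/2}$. This proves the claim. By Lemma \ref{lem_box}, the number of $\beta$ is
\begin{equation}\label{eq_beta}
\ll X^\epsilon Y^{n/2} A^{-2} \left( D_K^{-1/2} + Z^{-2/(m+2)} \right).
\end{equation}

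Now fix $\beta$. Two polynomials $f \in \cF(X)$ with $f(\theta) = \beta^2$ differ by $a_0 U V$, where $V \in \Z[x]$ by Gauss's lemma and $\deg V \leq n - m - 2$. By \eqref{eq_mahler}, $M_X(V) \ll X^{n-m}/A$. So for $2 \leq j \leq n-m$, the coefficient of $x^{n-m-j}$ in $V$ is $\ll X^j/A$. These bounds are at least $1$, since $A \leq X^2$. The proportion of $f$ with $f(\theta) = \beta^2$ is therefore
\[ \ll \prod_{j=2}^{n-m} (X^j/A) \Big/ \prod_{j=2}^{n} X^j = A^{m+1-n} X^{-mn + m(m-1)/2} = Z A^2 Y^{-n}. \]
Multiplying by \eqref{eq_beta} proves the lemma.
\end{proof}

\begin{lemma}\label{lem_sum_theta}
We have
\[ \sum_{\theta \text{ admissible}} \left( D_{\Q(\theta)}^{-1/2} + Z^{-2/(m+2)} \right) \ll X^\epsilon A^{1/2} Y Z^{m/(m+2)}. \]
\end{lemma}
\begin{proof}
By \eqref{eq_mahler}, the leading coefficient of $a_0U$ is a square less than $2A$, and the coefficient of $x^{m-i}$ is $\ll AX^i$. So the number of admissible $\theta$ is
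\[ \ll A^{1/2} \prod_{i=1}^m AX^i = A^{1/2} Y Z. \]
This bounds the contribution of the second term. It also bounds that of the first term from those $\theta$ with $D_{\Q(\theta)} > Z^{4/(m+2)}$.

For the rest, we count the admissible $\theta$ in a given field $K$ of degree $m$. By the divisor bound, there are $\ll X^{\epsilon/2} A^{1/2}$ choices for $\mathfrak{e}$, uniformly in $K$. Round each $\max(X, |\sigma\theta|)$ up to the nearest power $r_\sigma$ of $2$; there are $\ll X^{\epsilon/2}$ choices for $(r_\sigma)_\sigma$. Then $\theta$ lies in the box given by $\mathfrak{e}^{-2}$ and $(r_\sigma)_\sigma$, whose size is at least $1$ and $\asymp Y$. By Lemma \ref{lem_box}, $K$ contains $\ll X^\epsilon A^{1/2} Y$ admissible numbers. Now apply \eqref{eq_schmidt} with $D = Z^{4/(m+2)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_count}}

Since $n \geq 2m+1$, we have $A^{1/2} Z Y^{1-n/2} \leq A^{1/2} Z Y^{1/2-m} = X^{-m^2/2}$. By Lemmas \ref{lem_fixed_theta} and \ref{lem_sum_theta}, the proportion of $f \in \cF(X)$ such that $f(\theta)$ is a square in $\Q(\theta)$ for some admissible $\theta$ is therefore
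\[ \ll X^{2\epsilon} X^{-m^2/2} Z^{m/(m+2)} = X^{2\epsilon} \left( A^{m-1} X^{-3m/2} \right)^{m/(m+2)}. \]
If $A \leq X^{2-\delta}$, then the expression in brackets is at most $X^{(m-4)/2 - \delta(m-1)}$. This exponent is negative for $1 \leq m \leq 4$. To finish, take $\epsilon$ small in terms of $\delta$, and sum over $m$ and over the $O(\log X)$ values $A = 1, 2, 4, \dots$ up to $X^{2-\delta}$. \qed

\section{Application to density 1 lower bounds}\label{sec_application}

It remains to control $\Delta_0$ and to combine the two theorems.

\subsection{Discriminants}

Let $\mathcal{G}(X)$ be the set of all $f = x^n + c_1x^{n-1} + \dots + c_n \in \Z[x]$ with $\max_i |c_i|^{1/i} \leq X$. We quote two facts from \cite{BSW22}.
\begin{itemize}
\item[(S1)] The proportion of monic polynomials of degree $n$ over $\Z/p^2\Z$ with discriminant $0$ is $O(p^{-2})$. (This follows from the explicit formula \cite[Equation (1)]{BSW22}, due to Yamamura.)
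\item[(S2)] The proportion of $f \in \mathcal{G}(X)$ such that $p^2 \mid \Delta$ for some prime $p > X^{1/2}$ tends to $0$ as $X \to \infty$. (Take $M = X^{1/2}$ in \cite[Theorem 1.5]{BSW22}.)
\end{itemize}

\begin{proposition}\label{prop_disc}
Let $0 < \delta < 1$. Then $100\%$ of $f \in \cF(X)$ are irreducible and satisfy $\Delta_0 \geq X^{n(n-1)-\delta}$.
\end{proposition}
\begin{proof}
The translates $f(x+t)$, with $f \in \cF(X)$ and $t \in \Z \cap [0,X]$, are distinct. They make up a positive proportion of $\mathcal{G}(cX)$, for a suitable constant $c \geq 1$. Translation preserves $\Delta$ and irreducibility, so it is enough to prove the statement for $\mathcal{G}(X)$.

A reducible $f$ is reducible modulo every prime, while the proportion of irreducible polynomials modulo $p$ tends to $1/n$ as $p \to \infty$. So $100\%$ of $f$ are irreducible.

Fix $N \geq 2$. If $p \leq X^{1/2}$, then each $c_i$ ranges over at least $p^2$ consecutive integers. By (S1) and (S2), the proportion of $f$ with $p^2 \mid \Delta$ for some $p > N$ is thus $O(1/N) + o(1)$. The locus $\Delta = 0$ has measure zero in $\R^n$ and in each $\Z_p^n$. So there is $\eta = \eta(N) \in (0,1)$ such that, outside a further proportion $1/N + o(1)$, we have $|\Delta| \geq \eta X^{n(n-1)}$ and $|\Delta|_p \geq \eta$ for all $p \leq N$. The remaining $f$ satisfy $\Delta_0 \geq \eta^{N+1} X^{n(n-1)}$, which exceeds $X^{n(n-1)-\delta}$ for large $X$. Now let $N \to \infty$.
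\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

We may assume that $\epsilon < 1$. Put $\delta = \epsilon/(g+1)$. Let $f \in \cF(X)$ satisfy the conclusions of Theorem \ref{thm_count} and Proposition \ref{prop_disc}, as $100\%$ of $f$ do. Let $P \in J(\Q)$ be nonzero, with Mumford polynomial $U$ of degree $m$. By Theorem \ref{thm_height},
\begin{equation}\label{eq_final}
\hh(P) \geq \frac{g+1-m}{2} \log H_X(U) + \left( \frac{m(n-m)}{4} - \frac{m\delta}{2} \right) \log X - O(1).
\end{equation}
If $5 \leq m \leq g$, we use only $H_X(U) \geq 1$ and
\[ \frac{m(n-m)}{4} \geq \frac{5(2g-4)}{4} \geq \frac{3g}{2}. \]
If $m \leq 4$, let $\theta$ be a root of $U$. It has degree at most $\min(g,4)$, and $f(\theta) = R(\theta)^2$ is a square in $\Q(\theta)$. So $H_X(U) \geq H_X(\theta) > X^{2-\delta}$. In this case we use
\[ (g+1-m) + \frac{m(n-m)}{4} = \frac{3g-1}{2} + \frac{2(m-1)(g-m) + (m-2)(m-3)}{4} \geq \frac{3g-1}{2}. \]
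In both cases, \eqref{eq_final} gives $\hh(P) \geq (\frac{3g-1}{2} - \frac{\epsilon}{2}) \log X - O(1)$. For large $X$ this is at least $(\frac{3g-1}{2} - \epsilon) \log X$, and $X \geq \height(f)$. \qed

\subsection{Complement: a quadratic constant}

Nothing above depends on \cite{LT24}. Combining that paper with Theorem \ref{thm_height} improves Theorem \ref{thm_main} for every $g \geq 3$.

\begin{corollary}\label{cor_quadratic}
Theorem \ref{thm_main} holds with $\frac{g(g+3)}{4}$ in place of $\frac{3g-1}{2}$.
\end{corollary}
\begin{proof}
Let $\delta > 0$ be small, and let $\omega_1, \dots, \omega_n \in \bC$ be the roots of $f$. We use \cite[Corollary 3.11 and Theorem 4.10]{LT24}, in the form recalled in \cite[\S5.3]{LT25}: for $100\%$ of $f$, every $P \in J(\Q) - 2J(\Q)$ satisfies
\[ a_0 \sum_{i=1}^n \frac{|U(\omega_i)|}{|f'(\omega_i)|} \geq \height(f)^{-\delta}. \]
We have $a_0 |U(\omega_i)| \ll X^m H_X(U)$. Each $|f'(\omega_i)|$ is $\ll X^{n-1}$, and by Proposition \ref{prop_disc} we may assume that their product $|\Delta|$ is at least $X^{n(n-1)-\delta}$. So each is $\gg X^{2g-\delta}$. It follows that $H_X(U) \gg X^{2g-m-2\delta} \geq X^{g-2\delta}$. Since
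\[ \frac{g(g+1-m)}{2} + \frac{m(n-m)}{4} = \frac{2g(g+1) - m(m-1)}{4} \geq \frac{g(g+3)}{4}, \]
the inequality \eqref{eq_final} proves the bound for $P \notin 2J(\Q)$. By Theorem \ref{thm_main}, the finitely generated group $J(\Q)$ is torsion-free for $100\%$ of $f$. Every nonzero point then has the form $2^kP$ with $k \geq 0$ and $P \notin 2J(\Q)$, and its height is $4^k \hh(P) \geq \hh(P)$.
\end{proof}

\end{document}
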